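\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Mb}{\mathcal{M}_b}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\title{Nonlinear Fokker--Planck equations with measure data:\\ a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barbu and R\"ockner on the equation
$$u_t-\Delta\beta(u)+\dv(D(x)b(u)u)=0,\qquad u(0)=\mu,$$
where $\mu$ is a bounded signed measure on $\R^d$. The $L^1$ semigroup is built from a monotone convolution scheme. The $L^1$--$L^\infty$ estimate follows, without iteration, from one energy inequality for a truncation whose level rises in time. The same inequality supplies the compactness needed for measure data. The proof works for all $d\ge1$, does not require $D\in L^2$, and also yields the flow property on measures. Weak solutions of the associated McKean--Vlasov equation follow.
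\end{abstract}

\section{Introduction}

This paper concerns the nonlinear Fokker--Planck equation
\begin{equation}\label{fpe}
u_t-\Delta\beta(u)+\dv(Db(u)u)=0\ \text{ in }(0,\infty)\times\R^d,\qquad u(0)=\mu,
\end{equation}
where $d\ge1$ and $\mu$ is a bounded signed measure. The standing hypotheses are:
\begin{itemize}
\item[(H1)] $\beta\in C^1(\R)$ is strictly increasing and $\beta(0)=0$.
\item[(H2)] $D\in L^\infty(\R^d;\R^d)$, and $\dv D\ge-\delta$ in $\mathcal D'(\R^d)$ for a constant $\delta\ge0$.
\item[(H3)] $b\in C^1(\R)$ is bounded and nonnegative.
\end{itemize}
For probability measures $\mu$, equation \eqref{fpe} describes the densities $u(t,\cdot)$ of the solution to the McKean--Vlasov equation
\begin{equation}\label{sde}
dX(t)=D(X(t))\,b(u(t,X(t)))\,dt+\Big(\frac{2\beta(u(t,X(t)))}{u(t,X(t))}\Big)^{1/2}dW(t),
\end{equation}
where $\beta(r)/r$ is read as $\beta'(0)$ at $r=0$.

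For $D=0$, measure data were studied by Brezis and Friedman \cite{BF} and Pierre \cite{Pi}, and the $L^1$--$L^\infty$ estimate goes back to B\'enilan and V\'eron (see \cite{Ve}). The existence theorem with drift is due to Barbu and R\"ockner \cite[Theorem 5.2]{BR}; see \cite{BRbook} for the surrounding theory. They construct an $L^1$ semigroup by regularizing all three coefficients and using estimates in Marcinkiewicz spaces. They prove smoothing by Pazy's iteration theorem \cite{Pa} combined with a separate $L^1$--$L^p$ bound. They then reach measure data through further energy estimates and the Aubin--Lions--Simon theorem. We do not know of a proof by another route.

We prove their theorem in full (Theorem \ref{tmain}), with each of the three stages replaced by a shorter argument.

\emph{The semigroup.} We replace derivatives by convolutions with an exponential kernel. The resulting scheme is monotone, so the $L^1$ contraction is the triangle inequality and existence is Banach's fixed point theorem. This is a convolution form of the Lax--Friedrichs scheme. The use of monotonicity comes from Crandall, Majda and Tartar \cite{CM,CT}, and related nonlocal approximations appear in \cite{IR,dTEJ}. The compactness step is an easy case of the criterion of Bourgain, Brezis and Mironescu \cite{BBM}, which was applied to convection--diffusion equations in \cite{IIS}.

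\emph{Smoothing.} We show that the $L^2$ norm of $(u(t)-k-ct)^+$ vanishes in finite time. This is De Giorgi's truncation method in continuous form, combined with Nash's inequality \cite{Na}. For decay estimates derived from truncated energies see Porzio \cite{Po}, and for time-dependent levels within De Giorgi's iteration see, e.g., \cite{CN}.

\emph{Measure data.} The same energy inequality gives spatial compactness at some earlier time, and the semigroup carries it forward. No estimate of time derivatives in negative Sobolev spaces is needed.

Along the way we reprove the smoothing theorem \cite[Theorem 4.1]{BR} and, for strictly increasing $\beta$, the generation theorem \cite[Theorem 2.2]{BR}, with a corrected constant. The latter also allows $\beta$ to have flat pieces when $b$ is constant. We do not prove that case, which lies outside the hypotheses of the theorem on measures (see Remark \ref{rscope}).

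Sections \ref{s2} and \ref{s3} treat $L^1$ data, Section \ref{s4} the smoothing, Section \ref{s5} measure data, and Section \ref{s6} equation \eqref{sde}.

\medskip\noindent{\bf Notation.} The norm of $L^p=L^p(\R^d)$ is $|\cdot|_p$, and $\ip fg=\int fg\,dx$. We put $|\nabla v|_2=\infty$ for $v\in L^2\setminus H^1$, so that $|\nabla v|_2$ is lower semicontinuous on $L^2$. The space $\Mb$ of bounded signed measures carries the total variation norm $\|\cdot\|$. By $C_b^\infty$ we mean the smooth functions that are bounded together with all their derivatives. We set
$$\X=L^1\cap L^\infty,\qquad b^*(r)=b(r)r,\qquad \omega=\delta|b|_\infty,$$
$$Q(u,\psi)=\int\big(\beta(u)\Delta\psi+b^*(u)D\cdot\nabla\psi\big)dx,\qquad u\in\X,\ \psi\in C^\infty_b.$$
The map $Q(\cdot,\psi)$ is $L^1$-continuous on sets bounded in $L^\infty$. We fix a smooth $\psi_1:\R^d\to[0,1]$ equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$, and put $\psi_R(x)=\psi_1(x/R)$ for $R\ge1$. By density, (H2) gives
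\begin{equation}\label{div}
\int D\cdot\nabla\varphi\,dx\le\delta\int\varphi\,dx,\qquad 0\le\varphi\in W^{1,1}(\R^d).
\end{equation}

Apart from basic measure theory and Sobolev space theory, Sections \ref{s2}--\ref{s5} use three standard facts.

(a) A set $A\subset L^1\times L^1$ is \emph{accretive} if $|u-\bar u|_1\le|u-\bar u+\lambda(g-\bar g)|_1$ for all $(u,g),(\bar u,\bar g)\in A$ and $\lambda>0$. If moreover $I+\lambda A$ is onto for one $\lambda>0$, then it is onto for all $\lambda>0$, and $A$ is called \emph{$m$-accretive}. Write $J_\lambda=(I+\lambda A)^{-1}$. By the Crandall--Liggett theorem \cite{CL,Ba}, the limit
\begin{equation}\label{CL}
S(t)u_0=\lim_{h\to0}J_h^{\lceil t/h\rceil}u_0,\qquad u_0\in\overline{D(A)},
\end{equation}
then exists in $L^1$, locally uniformly in $t\ge0$, and defines a strongly continuous semigroup of contractions.

(b) Nash's inequality \cite{Na}: there is $N=N(d)$ such that
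\begin{equation}\label{nash}
|v|_2^{2+4/d}\le N|\nabla v|_2^2\,|v|_1^{4/d},\qquad v\in L^1\cap H^1.
\end{equation}

(c) Fix a free ultrafilter $\U$ on $\mathbb N$. Every relatively compact sequence in $L^1$ has a limit $\lim_\U$ along $\U$, and countably many such limits are ordinary limits along one common subsequence. We use $\U$ only to choose limits consistently for all data.

\section{Generalized solutions for integrable data}\label{s2}

Let $A_0u=-\Delta\beta(u)+\dv(Db^*(u))$, in the sense of distributions, on the domain of all $u\in L^1$ with $\beta(u)\in L^1_{\rm loc}$ and $A_0u\in L^1$.

\begin{definition}
A function $u\in C([0,\infty);L^1)$ is a \emph{generalized solution} of \eqref{fpe} with datum $u_0\in L^1$ if $u(t)=\lim_{h\to0}u_h^{\lceil t/h\rceil}$ in $L^1$, locally uniformly in $t$, where $u_h^0=u_0$ and $u_h^i+hA_0u^i_h=u_h^{i-1}$ for $i\ge1$.
\end{definition}

\begin{theorem}\label{tsg}
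Assume {\rm(H1)--(H3)}. Then $A_0$ has an $m$-accretive restriction $A$ with dense domain. For every $u_0\in L^1$, the function $u(t)=S(t)u_0$ of \eqref{CL} is the only generalized solution with $u_h^i\in D(A)$ for $i\ge1$. The contractions $S(t)$ fix $0$ and preserve order and integrals. In particular, they preserve probability densities. If $u_0\in\X$, then for all $t\ge0$
\begin{gather}
|u(t)|_\infty\le e^{\omega t}|u_0|_\infty,\label{sup}\\
\ip{u(t)}\psi=\ip{u_0}\psi+\int_0^tQ(u(s),\psi)\,ds,\qquad\psi\in C_b^\infty.\label{weak}
\end{gather}
\end{theorem}

\begin{remark}\label{rscope}
Uniqueness is relative to $A$, as it is in \cite{BR}; see the introduction of \cite{BRu}.

In \cite[Theorem 2.2]{BR} the rate in \eqref{sup} is printed as $|(\dv D)^-+|D||_\infty^{1/2}$. The rate must involve $b$: replacing $(D,b)$ by $(D/s,sb)$ leaves \eqref{fpe} unchanged but sends this number to $0$ as $s\to\infty$, while a compressive drift can increase the supremum. The rate $\omega$ is the one that appears in the later paper \cite{BSR}.

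If $\beta$ has flat pieces, the approximations below are only known to converge weakly, and we cannot show that the limit is accretive.
\end{remark}

\section{Proof of Theorem \ref{tsg}}\label{s3}

The theorem rests on the following lemma.

\begin{lemma}\label{lres}
The operator $A_0$ has an $m$-accretive restriction $A$ such that
\begin{equation}\label{Jsup}
|J_\lambda f|_\infty\le(1-\lambda\omega)^{-1}|f|_\infty,\qquad f\in\X,\ \lambda>0,\ \lambda\omega<1.
\end{equation}
\end{lemma}

We shall use an observation from \cite{CT}. An $L^1$ contraction $T:\X\to\X$ that preserves integrals also preserves order, because
$$2|(Tf-Tg)^+|_1=|Tf-Tg|_1+\int(f-g)\,dx\le2|(f-g)^+|_1.$$
If in addition $T0=0$, it follows that
\begin{equation}\label{sand}
|Tf|\le T(|f|)-T(-|f|).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lres}]
Let $\rho(x)=c_de^{-\sigma|x|}$, with $c_d,\sigma>0$ chosen so that $\int\rho\,dx=1$ and $\int x_1^2\rho\,dx=2$. For $0<\e\le1$ put
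$$\rho_\e=\e^{-d}\rho(\cdot/\e),\qquad\Delta_\e w=\e^{-2}(\rho_\e*w-w).$$
By Taylor's formula, for $\psi\in C_b^\infty$ we have $|\Delta_\e\psi|_\infty\le C|\nabla^2\psi|_\infty$, and $\Delta_\e\psi\to\Delta\psi$ uniformly as $\e\to0$. The exponential kernel is chosen because
\begin{equation}\label{ker}
|\nabla\rho_\e|=\sigma\e^{-1}\rho_\e\quad\text{a.e.}
\end{equation}
Define $A_\e:\X\to\X$ by
$$A_\e u=-\Delta_\e\beta_\e(u)+\dv\big(\rho_\e*(Db^*(u))\big),\qquad
\beta_\e(r)=\beta(r)+\e\sigma|D|_\infty\int_0^r|(b^*)'(s)|\,ds.$$
Note that $A_\e0=0$ and $\int A_\e u\,dx=0$.

\medskip\noindent{\bf Step 1. The approximate resolvent.} For $\lambda>0$ write $u+\lambda A_\e u=\Phi(u)-\lambda Ku$, where
\begin{gather*}
\Phi(r)=r+\lambda\e^{-2}\beta_\e(r),\qquad Ku(x)=\int\kappa(x,y,u(y))\,dy,\\
\kappa(x,y,r)=\e^{-2}\rho_\e(x-y)\beta_\e(r)-\nabla\rho_\e(x-y)\cdot D(y)\,b^*(r).
\end{gather*}
By \eqref{ker} and the choice of $\beta_\e$, the kernel $\kappa$ is nondecreasing in $r$. Its integral in $x$ is $\e^{-2}\beta_\e(r)$. Hence, for $u,v\in\X$,
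\begin{equation}\label{key}
\lambda|Ku-Kv|_1\le\lambda\e^{-2}|\beta_\e(u)-\beta_\e(v)|_1=|\Phi(u)-\Phi(v)|_1-|u-v|_1.
\end{equation}
By the triangle inequality, $A_\e$ is accretive.

Now let $\lambda\omega<1$, $f\in\X$ and $L=|f|_\infty/(1-\lambda\omega)$. Let $Y=\{u\in L^1:|u|\le L\}$. For $u\in Y$, the monotonicity of $\kappa$ and \eqref{div} with $\varphi=\rho_\e(x-\cdot)$ give
$$f(x)+\lambda Ku(x)\le|f|_\infty+\lambda\int\kappa(x,y,L)\,dy\le|f|_\infty+\lambda\e^{-2}\beta_\e(L)+\lambda\omega L=\Phi(L).$$
In the same way $f+\lambda Ku\ge\Phi(-L)$. Since also $|\Phi^{-1}(r)|\le|r|$, the map $u\mapsto\Phi^{-1}(f+\lambda Ku)$ sends $Y$ into $Y$. By \eqref{key}, it contracts the complete metric $|\Phi(u)-\Phi(v)|_1$ by the factor $1-1/\max_{[-L,L]}\Phi'$. Its fixed point $u_\e=J^\e_\lambda f$ solves
\begin{equation}\label{app}
u_\e+\lambda A_\e u_\e=f,\qquad|u_\e|_\infty\le L.
\end{equation}
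The map $J_\lambda^\e:\X\to\X$ is an $L^1$ contraction that fixes $0$ and preserves integrals.

\medskip\noindent{\bf Step 2. Compactness.} Keep $f$ and $\lambda$ fixed and put $w_\e=\beta_\e(u_\e)$. The functions $u_\e$, $w_\e$ and $b^*(u_\e)$ are bounded in $L^1$ and in $L^\infty$ uniformly in $\e$, and $|w_\e-\beta(u_\e)|\le C\e|u_\e|$. Let
$$E_\e=-\ip{\Delta_\e w_\e}{w_\e}=\frac1{2\e^2}\iint\rho_\e(x-y)\,(w_\e(x)-w_\e(y))^2\,dx\,dy.$$
The Cauchy--Schwarz inequality, \eqref{ker} and $\int\nabla\rho_\e\,dx=0$ give
$$|w_\e-\rho_\e*w_\e|_2^2\le2\e^2E_\e,\qquad|\nabla\rho_\e*w_\e|_2^2\le2\sigma^2E_\e.$$
Testing \eqref{app} with $w_\e$, we get
$$\lambda E_\e=\ip{f-u_\e}{w_\e}+\lambda\ip{Db^*(u_\e)}{\nabla\rho_\e*w_\e}\le C(1+E_\e^{1/2}).$$
So $E_\e$ is bounded, and $w_\e$ lies within $L^2$ distance $C\e$ of a bounded subset of $H^1$. By Rellich's theorem, every sequence $\e\to0$ has a subsequence along which $w_\e$ converges a.e. Then $\beta(u_\e)$ converges a.e., and by (H1) so does $u_\e$.

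Testing \eqref{app} with $\psi\in C_b^\infty$ gives
\begin{equation}\label{appweak}
\ip{u_\e-f}\psi=\lambda\ip{w_\e}{\Delta_\e\psi}+\lambda\ip{Db^*(u_\e)}{\rho_\e*\nabla\psi}.
\end{equation}
Apply this with $\psi=\psi_R$ to the data $\pm|f|$. By \eqref{sand},
$$\ip{|u_\e|}{\psi_R}\le2\ip{|f|}{\psi_R}+C/R.$$
Thus the tails of $u_\e$ are uniformly small. By bounded convergence on balls, the sequence $(u_{1/n})$ is relatively compact in $L^1$.

\medskip\noindent{\bf Step 3. The operator $A$.} For $f\in\X$ and $\lambda\omega<1$ put $J_\lambda f=\lim_\U J_\lambda^{1/n}f$. Then \eqref{Jsup} holds, and \eqref{appweak} shows that $u=J_\lambda f$ solves $u+\lambda A_0u=f$. Let $\Gamma\subset A_0$ be the set of all pairs
$$\big(J_\lambda f,\lambda^{-1}(f-J_\lambda f)\big)=\lim_\U\big(J^{1/n}_\lambda f,\,A_{1/n}J^{1/n}_\lambda f\big).$$
Since each $A_{1/n}$ is accretive, so are $\Gamma$ and its closure $A$ in $L^1\times L^1$. As $A$ is closed and accretive, the range of $I+\lambda A$ is closed. For $\lambda\omega<1$ this range contains $\X$. Hence $A$ is $m$-accretive, and its resolvent extends $J_\lambda$.

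It remains to check that $A\subset A_0$. Let $(u_n,g_n)\in\Gamma$ tend to $(u,g)$ in $L^1\times L^1$, with $u_n\to u$ a.e. Then $V_n=Db^*(u_n)\to Db^*(u)$ in $L^1$. Let $G\in W^{1,1}(\R^d)$ be the kernel of $(I-\Delta)^{-1}$. The functions $w_n=\beta(u_n)\in\X$ satisfy $w_n=G*(w_n+g_n)-\dv(G*V_n)$. Therefore, for every measurable set $E$,
\begin{equation}\label{ui}
\int_E|w_n|\,dx\le\eta(|E|)\,(|w_n|_1+C),\qquad\eta(s)=\sup_{|F|\le s}\int_F(|G|+|\nabla G|)\,dx,
\end{equation}
and $\eta(s)\to0$ as $s\to0$. By Chebyshev's inequality we can choose $k$ so that $\eta(|\{|u_n|>k\}|)\le\frac12$ for all $n$. Then
$$|w_n|_1\le|u_n|_1\max_{[-k,k]}\beta'+\tfrac12(|w_n|_1+C).$$
So $(w_n)$ is bounded in $L^1$, and by \eqref{ui} it is uniformly integrable. Vitali's theorem gives $w_n\to\beta(u)$ in $L^1_{\rm loc}$, whence $A_0u=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tsg}]
Let $f\in\X$, $\lambda\omega<1$ and $u=J_\lambda f\in\X$. Since $\beta(u)\in L^2$ and $\Delta\beta(u)\in H^{-1}$, we have $\beta(u)\in H^1$ and
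\begin{equation}\label{var}
\ip{u-f}v+\lambda\ip{\nabla\beta(u)-Db^*(u)}{\nabla v}=0,\qquad v\in H^1.
\end{equation}
Since $\beta(u),b^*(u)\in L^1$, cutting off the test function also gives
\begin{equation}\label{resweak}
\ip{u-f}\psi=\lambda Q(u,\psi),\qquad\psi\in C_b^\infty.
\end{equation}
By \eqref{Jsup} we have $J_\lambda0=0$, so $|u|_1\le|f|_1$.

To prove density, let $\lambda\to0$. By \eqref{resweak}, $u\to f$ weakly in $L^2$. By \eqref{var} with $v=\beta(u)$, we have $\ip{u-f}{\beta(u)}\le\frac\lambda4|Db^*(u)|_2^2\to0$. Hence the nonnegative function $(u-f)(\beta(u)-\beta(f))$ tends to $0$ in $L^1$. By (H1), $u\to f$ a.e.\ along a sequence. As $|u|_1\le|f|_1$, Scheff\'e's lemma gives convergence in $L^1$. Thus $\overline{D(A)}=L^1$.

Now \eqref{CL} gives the semigroup and the assertion on generalized solutions, and \eqref{Jsup} gives \eqref{sup}. Summing \eqref{resweak} over the time steps and letting $h\to0$ gives \eqref{weak}. The choice $\psi=1$ shows that $S(t)$ preserves integrals, hence order, on $\X$. Both properties extend to $L^1$ by density.
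\end{proof}

\section{The regularizing effect}\label{s4}

We now add the hypothesis
\begin{itemize}
\item[(H4)] $\dv D\ge0$, and $\beta'(r)\ge a|r|^{\alpha-1}$ on $\R$, where $a>0$ and $\alpha\ge1$.
\end{itemize}
Thus we may take $\delta=\omega=0$. We write $\theta=d/(2+(\alpha-1)d)$.

\begin{theorem}\label{tsm}
Assume {\rm(H1)--(H4)}. There is $C=C(a,\alpha,d)$ such that
\begin{equation}\label{smooth}
|S(t)u_0|_\infty\le C\,t^{-\theta}\,|u_0|_1^{2\theta/d},\qquad t>0,\ u_0\in L^1.
\end{equation}
\end{theorem}

The following energy inequality is the only one we need for the evolution.

\begin{lemma}\label{len}
Let $u_0\in\X$, $k>0$, $c\ge0$ and, with either sign, $v(t)=(\pm S(t)u_0-k-ct)^+$. Then for $0\le s\le t$
\begin{equation}\label{energy}
|v(t)|_2^2+2\int_s^t\big(c\,|v(\tau)|_1+ak^{\alpha-1}|\nabla v(\tau)|_2^2\big)\,d\tau\le|v(s)|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
We treat the upper sign. The lower sign is the same argument with the coefficients $-\beta(-r)$ and $b(-r)$.

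Let $f\in\X$, $u=J_hf$, $\ell\ge k$ and $v=(u-\ell)^+$. Since $\beta'\ge ak^{\alpha-1}$ on $[\ell,\infty)$, $v$ is a Lipschitz function of $\beta(u)$ that vanishes at $0$. So $v\in H^1$ and
$$\nabla\beta(u)\cdot\nabla v=\beta'(u)|\nabla v|^2\ge ak^{\alpha-1}|\nabla v|^2.$$
Moreover $b^*(u)\nabla v=\nabla\Psi(v)$, where $\Psi(r)=\int_0^rb^*(\ell+s)\,ds$. The function $\Psi(v)\in H^1$ is nonnegative and vanishes outside a set of finite measure, so it lies in $W^{1,1}$. By \eqref{var} and \eqref{div},
\begin{equation}\label{onestep}
\ip{u-f}v+hak^{\alpha-1}|\nabla v|_2^2\le h\int D\cdot\nabla\Psi(v)\,dx\le0.
\end{equation}
Apply this to $u^i=J_h^iu_0$ and $v^i=(u^i-k-cih)^+$. Pointwise,
$$(u^i-u^{i-1})\,v^i\ge(v^i-v^{i-1}+ch)\,v^i\ge\tfrac12(v^i)^2-\tfrac12(v^{i-1})^2+ch\,v^i.$$
Hence
$$|v^i|_2^2+2h\big(c|v^i|_1+ak^{\alpha-1}|\nabla v^i|_2^2\big)\le|v^{i-1}|_2^2.$$
Sum over $\lceil s/h\rceil<i\le\lceil t/h\rceil$ and let $h\to0$. By \eqref{CL} and \eqref{Jsup}, $v^{\lceil\tau/h\rceil}\to v(\tau)$ in $L^1$ and $L^2$ for every $\tau$. Lower semicontinuity and Fatou's lemma give \eqref{energy}.
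\end{proof}

\begin{proof}[Proof of Theorem \ref{tsm}]
By density we may assume that $u_0\in\X$ and $M=|u_0|_1>0$. Fix $T>0$, put $\Lambda=(d+2)/2$, and define $k$ by
\begin{equation}\label{level}
aT\,k^{\alpha-1+2/d}=N\Lambda^{1+2/d}M^{2/d}.
\end{equation}
Take $c=k/T$ in Lemma \ref{len}. We claim that $v(T)=0$ for both signs. This says that $|S(T)u_0|_\infty\le2k$, which is \eqref{smooth}, because $\alpha-1+2/d=1/\theta$.

Suppose that $v(T)\ne0$, and set
$$z(t)=\frac{\Lambda|v(t)|_2^2}{kM},\qquad m(t)=\frac{|v(t)|_1}M.$$
By \eqref{energy}, $z$ is nonincreasing. So $z>0$ and $0<m\le1$ on $[0,T]$. By \eqref{nash} and \eqref{level},
$$c|v|_1+ak^{\alpha-1}|\nabla v|_2^2\ge\frac{kM}T\big(m+z^{\frac{d+2}d}m^{-\frac4d}\big)\ge\frac{kM}TF(z),\qquad F(z)=\max\big\{z^{\frac{d+2}d},z^{\frac{d+2}{d+4}}\big\}.$$
Indeed, the sum in parentheses is at least $z^{(d+2)/d}$ because $m\le1$. It is at least $z^{(d+2)/(d+4)}$ because, if $m$ is below this value, the second summand is above it. Now \eqref{energy} gives $z'\le-(d+2)F(z)/T$ a.e. The function $t\mapsto\int_0^{z(t)}dr/F(r)$ is nonincreasing, so integrating its derivative yields
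$$d+2\le\int_{z(T)}^{z(0)}\frac{dr}{F(r)}<\int_0^\infty\frac{dr}{F(r)}=\frac{d+4}2+\frac d2=d+2.$$
This contradiction proves the claim.
\end{proof}

\section{Measures as initial data}\label{s5}

\begin{definition}
Let $\mu\in\Mb$. A function $u$ with $u,\beta(u)\in L^1_{\rm loc}([0,\infty)\times\R^d)$ is a \emph{distributional solution} of \eqref{fpe} if, for all $\varphi\in C_0^\infty([0,\infty)\times\R^d)$,
\begin{equation}\label{dist}
\int_0^\infty\!\!\int\big(u\varphi_t+\beta(u)\Delta\varphi+b^*(u)D\cdot\nabla\varphi\big)\,dx\,dt+\mu(\varphi(0,\cdot))=0.
\end{equation}
\end{definition}

The next theorem contains \cite[Theorem 5.2]{BR}, where it is assumed in addition that $d\ge3$, $\beta\in C^2$, $D\in L^2$ and $\dv D\in L^2+L^\infty$.

\begin{theorem}\label{tmain}
Assume {\rm(H1)--(H4)} and
\begin{equation}\label{growth}
|\beta(r)|\le C|r|^\alpha,\qquad r\in\R.
\end{equation}
Then the semigroup of Theorem \ref{tsg} extends to a semigroup $S(t)$ on $\Mb$, with $S(0)=I$ and
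\begin{equation}\label{contr}
\|S(t)\mu-S(t)\nu\|\le\|\mu-\nu\|,\qquad t\ge0,\ \mu,\nu\in\Mb.
\end{equation}
For every $\mu\in\Mb$, the function $u(t)=S(t)\mu$ belongs to $C((0,\infty);L^1)$ and is a distributional solution of \eqref{fpe}. For all $t>0$,
\begin{gather}
\int u(t)\,dx=\mu(\R^d),\qquad u(t)\ge0\ \text{ if }\mu\ge0,\label{mass}\\
|u(t)|_1\le\|\mu\|,\qquad|u(t)|_\infty\le C\,t^{-\frac d{2+(\alpha-1)d}}\,\|\mu\|^{\frac2{2+(\alpha-1)d}}.\label{bounds}
\end{gather}
For all $T>0$ and $1\le p<\alpha+\frac2d$,
\begin{equation}\label{Lp}
u\in L^p((0,T)\times\R^d),\qquad\beta(u)\in L^1((0,T)\times\R^d).
\end{equation}
Finally, for every bounded continuous $\psi$,
\begin{equation}\label{trace}
\lim_{t\to0}\ip{u(t)}\psi=\mu(\psi).
\end{equation}
\end{theorem}

\begin{proof}
With $\rho$ as in Section \ref{s3}, put $\mu_n=\rho_{1/n}*\mu\in\X$ and $u_n(t)=S(t)\mu_n$. Then $|\mu_n|_1\le\|\mu\|$. The constants below do not depend on $n$.

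\medskip\noindent{\bf Step 1. Bounds.} By Theorems \ref{tsg} and \ref{tsm}, each $u_n$ satisfies \eqref{mass} and \eqref{bounds}. Hence
\begin{equation}\label{Lpn}
|u_n(t)|_p^p\le|u_n(t)|_1|u_n(t)|_\infty^{p-1}\le Ct^{-\theta(p-1)},
\end{equation}
and $\theta(p-1)<1$ for $p<\alpha+\frac2d$. Taking $p=\alpha$ and using \eqref{growth}, we get
\begin{equation}\label{dom}
|Q(u_n(t),\psi)|\le C\big(1+t^{-\theta(\alpha-1)}\big)\big(|\Delta\psi|_\infty+|\nabla\psi|_\infty\big),
\end{equation}
which is integrable at $t=0$. The same bound holds for the solutions with data $\pm|\mu_n|$. So \eqref{weak} and \eqref{sand} give
$$\ip{|u_n(t)|}{\psi_R}\le2\ip{|\mu_n|}{\psi_R}+C_T/R,\qquad t\le T.$$
The functions $|\mu_n|\le\rho_{1/n}*|\mu|$ have uniformly small tails. Therefore, for every $T>0$,
\begin{equation}\label{tight}
\lim_{R\to\infty}\ \sup_n\ \sup_{t\le T}\int_{|x|>R}|u_n(t)|\,dx=0.
\end{equation}

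\medskip\noindent{\bf Step 2. For each $t>0$, the sequence $(u_n(t))$ is relatively compact in $L^1$.} Let $\eta>0$. By \eqref{tight}, there is a ball $B$ with $\int_{B^c}|u_n(s)|\,dx\le\eta$ for all $n$ and all $s\le t$. Put $k=\eta/|B|$ and
$$w_n(s)=(u_n(s)-k)^+-(-u_n(s)-k)^+,$$
so that $|u_n-w_n|\le k$. By Lemma \ref{len} with $c=0$ and \eqref{Lpn} with $p=2$, the integrals $\int_{t/2}^t\|w_n(s)\|_{H^1}^2\,ds$ are bounded. Choose $s_n\in[t/2,t]$ such that $(w_n(s_n))$ is bounded in $H^1$. By Rellich's theorem, the functions $f_n=1_Bw_n(s_n)$ lie in a compact set $\mathcal K\subset L^1$. Moreover,
$$|u_n(t)-S(t-s_n)f_n|_1\le|u_n(s_n)-f_n|_1\le2\eta.$$
The set $\{S(s)f:0\le s\le t,\ f\in\mathcal K\}$ is compact, because $(s,f)\mapsto S(s)f$ is continuous. Thus $(u_n(t))$ lies within $2\eta$ of a compact set. As $\eta$ is arbitrary, the sequence is totally bounded.

\medskip\noindent{\bf Step 3. The limit.} Define $S(0)\mu=\mu$ and
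$$u(t)=S(t)\mu=\lim_\U u_n(t)\ \text{ in }L^1,\qquad t>0.$$
If $\mu\in L^1$, then $\mu_n\to\mu$ in $L^1$, so this agrees with the semigroup of Theorem \ref{tsg}. The same ultrafilter serves for all measures, so $|\mu_n-\nu_n|_1\le\|\mu-\nu\|$ gives \eqref{contr}. Since $S(t)$ is continuous on $L^1$, we have $u(t+s)=S(t)u(s)$ for $s>0$ and $t\ge0$. This proves the semigroup property and $u\in C((0,\infty);L^1)$. The properties \eqref{mass}, \eqref{bounds}, \eqref{Lpn}, \eqref{dom} and \eqref{tight} pass to $u$. Then \eqref{Lp} follows from \eqref{Lpn} and \eqref{growth}.

Take a subsequence along which $u_n(1/j)\to u(1/j)$ for all integers $j\ge1$. By contractivity, $u_n(t)\to u(t)$ in $L^1$ for every $t>0$. By \eqref{bounds}, \eqref{dom} and dominated convergence, \eqref{weak} becomes
\begin{equation}\label{weakmu}
\ip{u(t)}\psi=\mu(\psi)+\int_0^tQ(u(s),\psi)\,ds,\qquad t>0,\ \psi\in C_b^\infty.
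\end{equation}
Multiplying by $\chi'(t)$ and integrating gives \eqref{dist} for test functions $\varphi=\chi(t)\psi(x)$. Their linear combinations are dense, so \eqref{dist} holds in general. Finally, \eqref{weakmu} gives \eqref{trace} for $\psi\in C_b^\infty$. A bounded continuous $\psi$ is the locally uniform limit of its mollifications, which are uniformly bounded and lie in $C_b^\infty$. So \eqref{tight} gives \eqref{trace} for every such $\psi$.
\end{proof}

\begin{remark}
The flow property for measure data and the $L^1$-continuity for $t>0$ are stated in \cite[Remark 5.3]{BR} conditionally on a uniqueness result. The proof above does not need one. We do not claim that distributional solutions are unique, or that $S(t)$ is independent of $\U$.
\end{remark}

\begin{remark}
After Lemma \ref{lres} we used only its statement, not the construction. Under (H4), that statement holds for every $m$-accretive restriction of $A_0$ whose resolvents map $\X$ into $\X$. Indeed, \eqref{var} and \eqref{onestep} need only $f,u\in\X$, and \eqref{onestep} with $\ell=k>|f|_\infty$, for both signs, yields \eqref{Jsup}. Hence Theorems \ref{tsm} and \ref{tmain} hold for the semigroup of any such restriction, including the one selected in \cite{BR}.
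\end{remark}

\section{Application to the McKean--Vlasov equation}\label{s6}

The passage from \eqref{fpe} to \eqref{sde} is that of \cite[Section 2]{BRaop} and \cite[Section 6]{BR}.

\begin{theorem}
Let $\mu$ be a probability measure. Assume either {\rm(H1)--(H3)} and that $\mu$ has a bounded density, or the hypotheses of Theorem \ref{tmain}. Let $u(t)=S(t)\mu$. Then \eqref{sde} has a probabilistically weak solution with continuous paths such that $X(0)$ has law $\mu$ and $X(t)$ has density $u(t)$ for every $t>0$.
\end{theorem}

\begin{proof}
We use the superposition principle \cite[Theorem 2.5]{Tr} in the following form (see \cite[Section 2]{BRaop}). Let $q\ge0$ and $V$ be Borel. Let $(\nu_t)_{t\ge0}$ be a narrowly continuous curve of probability measures solving $\partial_t\nu=\Delta(q\nu)-\dv(V\nu)$ in distributions, with $\int_0^T\!\int(q+|V|)\,d\nu_t\,dt<\infty$ for all $T$. Then $dX=V\,dt+\sqrt{2q}\,dW$ has a weak solution with continuous paths and marginals $\nu_t$.

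Take a Borel version of $u$ and put $\nu_t=S(t)\mu$, $q=\beta(u)/u$ and $V=Db(u)$. The field $V$ is bounded, and $\int q\,d\nu_t=|\beta(u(t))|_1$ for $t>0$. The hypotheses of the principle therefore follow from Theorem \ref{tsg} in the first case and from Theorem \ref{tmain} in the second.
\end{proof}

\end{document}
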